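# Weak Spin(9)-Structures via Adapted Frames

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Th. Friedrich's differential equations for the canonical 8-form of a nearly parallel Spin(9)-structure. At any given point there is an adapted coframe with $d\sigma^i=-\theta\wedge\sigma^i$, and the equations follow from the product rule. Next we derive the integrability criterion for the twistor space without matrix calculations, and we show that it is always satisfied. Finally we compute homotopy groups of $Spin(16)/Spin(9)$ without using triality. Two numerical values of the original paper are corrected.

*Subj. Class.:* Differential Geometry.

## 1. Introduction

The purpose of this note is to simplify the proof of the main theorem on weak Spin(9)-structures. A Riemannian 16-manifold with holonomy in Spin(9) is locally symmetric (see [2], [7]), and in 1971 A. Gray proposed weakening the holonomy condition (see [10]). Th. Friedrich developed the resulting geometry in [8]. He called a Spin(9)-structure *nearly parallel* if its intrinsic torsion is given by a vector field $\Gamma$. His central result (see [8], Section 8, Theorem 1) says that the canonical 8-form then satisfies
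$$\delta\Omega^8=C\,(\Gamma\lrcorner\,\Omega^8),\qquad d\Omega^8=C\star(\Gamma\lrcorner\,\Omega^8)$$
with a universal constant $C$. His proof depends on the decomposition of $\Lambda^7(\mathbb R^{16})$ into irreducible representations and on an evaluation of $C$ that is not written out.

The shortest proof known to us combines two later papers. In 2002 Friedrich expanded $X\wedge Y$ in the Clifford basis of $\mathfrak{so}(16)$ (see [9], Lemma 3.2). In 2005 I. Agricola and Friedrich observed that, for any $G$-structure of vectorial type, the intrinsic torsion agrees with $X\wedge\Gamma$ modulo the Lie algebra of $G$. They evaluated the action of $X\wedge\Gamma$ on an invariant form, obtained the covariant derivative of that form, and contracted it in two ways (see [1], Sections 1 and 2).

We keep the starting point of these papers and reprove it in Section 2. The remaining steps can be dropped. In Section 3 we differentiate only 1-forms, so that the action of $\mathfrak{so}(16)$ on higher forms, the tensor $\nabla\Omega^8$ and its contractions never appear. Compared with [1] the saving is a short calculation, and compared with [8] it is all of the representation theory. Frames normalized at a point are a classical tool. Our argument is also a pointwise version of the conformal rescaling used by L. Ornea, M. Parton, P. Piccinni and V. Vuletescu for locally conformally parallel structures (see [16]), but it does not require $d\Gamma=0$.

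The constant $C$ depends on the normalization of $\Gamma$, and we determine it for every normalization. The value $-504$ printed in [8] does not match the normalization chosen there, for which $C=384$. It is correct after $\Gamma$ is rescaled by $-16/21$.

Sections 2 and 3 contain the complete proof of the main theorem. The last two sections simplify two further results of [8]. In Section 4 one observation about isotropic subspaces replaces both unprinted calculations behind the twistor criterion, and we prove that the criterion always holds. In Section 5 a Chern character formula replaces the triality argument for the homotopy groups of $Spin(16)/Spin(9)$. No result of [8] is used in our proofs. References to that paper follow the arXiv text of December 1999.

## 2. Spin(9)-structures and their intrinsic torsion

Let $I_1,\dots,I_9$ be pairwise anticommuting symmetric involutions of $\mathbb R^{16}$. We put
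$$\mathfrak{spin}(9)=\mathrm{Lin}(I_\alpha I_\beta:\alpha<\beta),\qquad \mathfrak m=\mathrm{Lin}(I_\alpha I_\beta I_\gamma:\alpha<\beta<\gamma).$$
The first space is the Lie algebra of $Spin(9)\subset SO(16)$. Two vectors $X,Y$ define the skew-symmetric endomorphism
$$(X\wedge Y)U=\langle X,U\rangle Y-\langle Y,U\rangle X .$$

**Proposition 1 (see [9]):** *We have $\mathfrak{so}(16)=\mathfrak{spin}(9)\oplus\mathfrak m$ orthogonally, and*
$$\mathrm{pr}_{\mathfrak m}(X\wedge Y)=\frac18\sum_{\alpha<\beta<\gamma}\langle Y,I_\alpha I_\beta I_\gamma X\rangle\,I_\alpha I_\beta I_\gamma .$$

**Proof:** A product of $r$ distinct $I_\alpha$ with $1\le r\le8$ is traceless. Indeed, it anticommutes with any of its factors if $r$ is even, and with any missing $I_\alpha$ if $r$ is odd. Hence the $36+84=120$ skew-symmetric operators $E=I_\alpha I_\beta$ and $E=I_\alpha I_\beta I_\gamma$ form an orthogonal basis of $\mathfrak{so}(16)$, with $\mathrm{tr}(E^*E)=16$. The formula follows from $\mathrm{tr}(E^*(X\wedge Y))=2\langle Y,EX\rangle$. ∎

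A *Spin(9)-structure* on $(M^{16},g)$ is a reduction $\mathcal R$ of the orthonormal frame bundle to $Spin(9)$. We identify vectors with 1-forms by means of $g$. The group $Spin(9)$ fixes an 8-form on $\mathbb R^{16}$, unique up to scale and self-dual for the usual choice of orientation (see [7]). The *canonical form* $\Omega^8$ on $M^{16}$ is the form that has these constant coefficients in every frame of $\mathcal R$.

On $\mathcal R$ the Levi-Civita connection splits into its $\mathfrak{spin}(9)$-part and its $\mathfrak m$-part,
$$\nabla_X=\nabla^*_X+A(X).$$
Here $\nabla^*$ is a $Spin(9)$-connection and $A$ is the intrinsic torsion. We fix a normalizing factor $\lambda\ne0$; the choice in [8] is $\lambda=6$.

**Definition:** *The structure is nearly parallel with vector field $\Gamma$ if*
$$A(X)=\lambda\sum_{\alpha<\beta<\gamma}g(I_\gamma I_\beta I_\alpha\Gamma,X)\,I_\alpha I_\beta I_\gamma .$$

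The class of structures so defined does not depend on $\lambda$. By Proposition 1 the condition reads
$$A(X)=\mathrm{pr}_{\mathfrak m}(X\wedge\theta),\qquad\theta:=8\lambda\,\Gamma. \tag{1}$$

## 3. The differential equations for the canonical 8-form

**Theorem 1:** *The canonical form of a nearly parallel Spin(9)-structure satisfies*
$$\delta\Omega^8=64\lambda\,(\Gamma\lrcorner\,\Omega^8),\qquad d\Omega^8=64\lambda\star(\Gamma\lrcorner\,\Omega^8).$$

**Proof:** Fix a point $p$ and a local section $e=(e_1,\dots,e_{16})$ of $\mathcal R$, with Levi-Civita connection form $\omega$. By (1), the difference $X\wedge\theta-\omega(X)$ lies in $\mathfrak{spin}(9)$. Choose a $\mathfrak{spin}(9)$-valued function $u$ with $u(p)=0$ whose differential at $p$ is this difference. The section $e\cdot\exp(u)$ of $\mathcal R$ has connection form $\omega+du$ at $p$. We may therefore assume that
$$\nabla_Xe_i=(X\wedge\theta)e_i=\sigma^i(X)\,\theta-\theta(e_i)\,X\quad\text{at }p,$$
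where $\sigma^1,\dots,\sigma^{16}$ is the dual frame. Since $d\sigma^i(X,Y)=g(\nabla_Xe_i,Y)-g(\nabla_Ye_i,X)$, we obtain
$$d\sigma^i=-\theta\wedge\sigma^i\quad\text{at }p .$$
The form $\Omega^8$ is a constant linear combination of products of eight $\sigma^i$. The product rule gives
$$d\Omega^8=-8\,\theta\wedge\Omega^8=8\star(\theta\lrcorner\,\Omega^8),$$
where the second equality uses $\star\Omega^8=\Omega^8$. Finally, $\delta=-\star d\,\star$, and $\star\star=-1$ on 7-forms. Hence $\delta\Omega^8=8\,(\theta\lrcorner\,\Omega^8)$. Now insert $\theta=8\lambda\Gamma$. ∎

The equations with $C=-504$ are the case $\lambda=-63/8$. For $\lambda=6$ we get $C=384$, and the following example confirms this value directly.

**Example:** Consider $\mathbb R^{16}$ with the orthonormal coframe $\sigma^i=e^fdx^i$, where $f$ is a non-constant function. The formula for a conformal change of the Levi-Civita connection gives $\nabla_Xe_i=-(X\wedge df)e_i$. The Spin(9)-structure defined by this frame is therefore nearly parallel, and $\Gamma=-df/48$ for $\lambda=6$. Its canonical form is $e^{8f}$ times a constant form, so
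$$d\Omega^8=8\,df\wedge\Omega^8=384\star(\Gamma\lrcorner\,\Omega^8).$$
The map $X\mapsto X\lrcorner\,\Omega^8$ is injective because the representation $\mathbb R^{16}$ is irreducible. Thus no other constant is possible for $\lambda=6$.

## 4. The twistor space of a nearly parallel structure

Put $\mathcal T_1=\{J\in\mathfrak{spin}(9):J^2=-\mathrm{Id}\}$. Every element of $\mathfrak{spin}(9)$ is conjugate to some $\sum_{k=1}^4 a_kI_{2k-1}I_{2k}$. The square of this element is $-\mathrm{Id}$ only if one $a_k$ is $\pm1$ and the others vanish. Hence $\mathcal T_1$ is the $Spin(9)$-orbit of $I_1I_2$. If $V$ is tangent to $\mathcal T_1$ at $J$, then so is $JV=\frac12[J,V]$. Thus $\mathcal T_1$ is a complex submanifold of the space of orthogonal complex structures.

The twistor space is $\mathcal T_1(M^{16})=\mathcal R\times_{Spin(9)}\mathcal T_1$. At a point $J$, its almost complex structure acts by $V\mapsto JV$ on vertical vectors and by $J$ on $\nabla^*$-horizontal vectors.

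We use the general integrability theorem for twistor spaces of this kind (see [4], [15]). It states that the almost complex structure is integrable if and only if the torsion $T^*$ and the curvature $R^*$ of $\nabla^*$ satisfy, for all $J$, $X$ and $Y$,
$$T^*(JX,JY)-JT^*(JX,Y)-JT^*(X,JY)-T^*(X,Y)=0, \tag{2}$$
$$[R^*(JX,JY),J]-J[R^*(JX,Y),J]-J[R^*(X,JY),J]-[R^*(X,Y),J]=0. \tag{3}$$

Extend all tensors, including $g$, complex multilinearly, and put
$$L=\ker(J+i)=\mathrm{im}(J-i).$$
This subspace is maximal isotropic, $L^\perp=L$. An endomorphism $B$ preserves $L$ if and only if $(J+i)B(J-i)=0$.

The left sides of (2) and (3) vanish for $X\in L$, $Y\in\bar L$. For $X,Y\in L$ they equal $2i(J+i)T^*(X,Y)$ and $2i(J+i)R^*(X,Y)(J-i)$, respectively. The two conditions therefore say that
$$T^*(L,L)\subset L,\qquad R^*(L,L)L\subset L.$$

**Proposition 1:** *If $X\in L$ and $\xi$ is any complex vector, then $\mathrm{pr}_{\mathfrak m}(X\wedge\xi)$ preserves $L$.*

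**Proof:** For $U\in L$ we have $(X\wedge\xi)U=-g(\xi,U)X\in L$. So $X\wedge\xi$ lies in the kernel of the map
$$B\longmapsto(J+i)B(J-i)=B-JBJ^{-1}-i[J,B].$$
This map commutes with $\mathrm{pr}_{\mathfrak m}$, because $J=\exp(\frac\pi2J)$ belongs to both $\mathfrak{spin}(9)$ and $Spin(9)$. ∎

Let $R$ be the Riemannian curvature, and define
$$W(X,Y)=R(X,Y)-(\nabla_XA)(Y)+(\nabla_YA)(X).$$
This is the tensor $\Omega^Z-D^Z(\Gamma)$ of [8].

**Theorem 1 (see [8], Section 9):** *The twistor space of a nearly parallel Spin(9)-structure is a complex manifold if and only if (3) holds with $W$ in place of $R^*$.*

**Proof:** From $\nabla^*=\nabla-A$ we have
$$T^*(X,Y)=A(Y)X-A(X)Y,\qquad R^*(X,Y)=W(X,Y)+[A(X),A(Y)].$$
For $X,Y\in L$, both $A(X)$ and $A(Y)$ preserve $L$, by (1) and Proposition 1. Hence $T^*(X,Y)\in L$, and $R^*(X,Y)$ preserves $L$ exactly when $W(X,Y)$ does. ∎

It turns out that the criterion imposes no restriction.

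**Theorem 2:** *The twistor space of every nearly parallel Spin(9)-structure is a complex manifold.*

**Proof:** We may assume $J=I_1I_2$. Since $L^\perp=L$, we must show that
$$S(X,Y,U,V)=g(R^*(X,Y)U,V)$$
vanishes on $L$. The first Bianchi identity for $\nabla^*$ (see [12], Chapter III, Theorem 5.3) is
$$\sum_{\rm cycl}R^*(X,Y)U=\sum_{\rm cycl}\big\{T^*(T^*(X,Y),U)+(\nabla^*_XT^*)(Y,U)\big\}.$$
The tensor $T^*$ is a linear, $Spin(9)$-equivariant function of $\theta$. Hence $\nabla^*_XT^*$ is the same function of $\nabla^*_X\theta$. By Proposition 1 the right side lies in $L$ whenever $X,Y,U\in L$. Thus $S$ satisfies the ordinary Bianchi identity on $L$. Being skew in each pair of arguments, it is also symmetric in the two pairs.

Let $\Delta$ be the complexified $(+1)$-eigenspace of $I_1$, which has dimension 8. The map $x\mapsto\hat x=x+iJx$ identifies $\Delta$ with $L$. The operators $K_a=I_2I_a$ $(3\le a\le9)$ act on $\Delta$, are skew-symmetric, and satisfy $K_aK_b+K_bK_a=-2\delta_{ab}$. Put $\omega_a(x,y)=g(K_ax,y)$. For $a,b\ge3$ we have
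$$g(B\hat x,\hat y)=\begin{cases}0& B=I_1I_2\ \text{ or }\ B=I_aI_b\ (a\neq b),\\ 2\,\omega_a(x,y)& B=I_2I_a,\\ 2i\,\omega_a(x,y)& B=I_1I_a.\end{cases}$$
The curvature $R^*$ takes values in $\mathfrak{spin}(9)$. Together with pair symmetry this gives $S=\sum s_{ab}\,\omega_a\otimes\omega_b$ for a symmetric $(7\times7)$-matrix $s$. The Bianchi identity becomes
$$\sum_{a,b}s_{ab}\big\{g(K_ax,y)K_bz+g(K_ay,z)K_bx+g(K_az,x)K_by\big\}=0 .$$
Put $y=K_cx$ and let $x$ run through a real orthonormal basis of $\Delta$. Summing, we obtain
$$0=8\sum_bs_{cb}K_b+2\sum_{a,b}s_{ab}K_bK_cK_a=4\sum_bs_{cb}K_b+2(\mathrm{tr}\,s)K_c .$$
Therefore $2s+(\mathrm{tr}\,s)\,\mathrm{Id}=0$. Taking the trace gives $\mathrm{tr}\,s=0$, and then $s=0$. ∎

**Remark:** For parallel structures, Theorem 2 is contained in a result of G. Arizmendi and C. Hadfield (see [3]). Their proof rests on curvature formulas that A. Moroianu and U. Semmelmann derived from the Bianchi identity (see [14]). Nearly parallel structures are locally conformal to parallel ones (see [1], [16]), which suggests another route to Theorem 2. The proof above uses neither fact.

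## 5. Homotopy groups of the space Spin(16)/Spin(9)

Let $\kappa_9:Spin(9)\to Spin(16)$ be the lift of the spin representation, and put $X^{84}=Spin(16)/\kappa_9(Spin(9))$. We denote the standard inclusion of $Spin(9)$ into $Spin(16)$ by $\iota$. We use the following classical facts (see [6], [11], [13]).

1. For $1\le i\le14$, the group $\pi_i(Spin(16))$ is $\mathbb Z$ if $i=3,7,11$, is $\mathbb Z_2$ if $i=8,9$, and vanishes otherwise.
2. Composing a generator of $\pi_7(Spin(16))$ with the Hopf classes $\eta$ and $\eta^2$ gives generators of $\pi_8$ and $\pi_9$.
3. The map $\iota_\#$ is an isomorphism on $\pi_i$ for $i\le7$, and on $\pi_{11}\otimes\mathbb Q$.
4. For $i=8,\dots,13$, the groups $\pi_i(Spin(9))$ are $\mathbb Z_2^2,\ \mathbb Z_2^2,\ \mathbb Z_8,\ \mathbb Z\oplus\mathbb Z_2,\ 0,\ \mathbb Z_2$.

**Proposition 1:** *On $\pi_3$, $\pi_7$ and $\pi_{11}$, the map $(\kappa_9)_\#$ equals $2\iota_\#$, $-\iota_\#$ and $2\iota_\#$, respectively.*

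**Proof:** An element of $\pi_{4k-1}(Spin(9))$ defines a principal bundle over $S^{4k}$. Let $V^9$ and $\Delta_9$ be the associated vector and spinor bundles. Their weights are $0,\pm t_j$ and $\frac12(\pm t_1\pm t_2\pm t_3\pm t_4)$. With $q_k=\sum_jt_j^{2k}$, the Borel–Hirzebruch formula (see [5]) gives
$$\mathrm{ch}(V^9\otimes\mathbb C)=1+\sum_j2\cosh t_j=9+q_1+\tfrac1{12}q_2+\tfrac1{360}q_3+\dots,$$
$$\mathrm{ch}(\Delta_9\otimes\mathbb C)=16\prod_j\cosh\tfrac{t_j}2=16\exp\big(\tfrac18q_1-\tfrac1{192}q_2+\tfrac1{2880}q_3-\dots\big).$$
Products of classes of positive degree vanish on a sphere. The second series therefore reduces to $16+2q_1-\frac1{12}q_2+\frac1{180}q_3+\dots$. By Bott periodicity, the top component of the Chern character is an injective homomorphism on $\pi_{4k-1}(Spin(16))=\mathbb Z$. Comparing coefficients proves the claim. ∎

**Theorem 1:** *For $1\le i\le14$ and $i\ne11$, the group $\pi_i(X^{84})$ is $\mathbb Z_2$ if $i=3,9,10,12,14$, and vanishes otherwise. The group $\pi_{11}(X^{84})$ surjects onto $\mathbb Z_8$.*

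**Proof:** By Proposition 1 and fact 3, the map $(\kappa_9)_\#$ is multiplication by $\pm2$ on $\pi_3$ and is bijective on $\pi_7$. Its kernel on $\pi_{11}$ is the torsion subgroup $\mathbb Z_2$. Surjectivity on $\pi_7$ and fact 2 imply surjectivity on $\pi_8$ and $\pi_9$, so the kernel is $\mathbb Z_2$ in both degrees. All assertions now follow from the exact sequences
$$0\to\mathrm{coker}\big((\kappa_9)_\#|_{\pi_i}\big)\to\pi_i(X^{84})\to\ker\big((\kappa_9)_\#|_{\pi_{i-1}}\big)\to0$$
and facts 1, 3 and 4. ∎

**Remark:** Theorem 1 of [8], Section 6, relates $\pi_8$, $\pi_9$ and $\pi_{10}$ only by an exact sequence, and it states $\pi_3(X^{84})=\mathbb Z_4$. That value comes from treating $\pi_3(Spin(3))\to\pi_3(Spin(9))$ as an isomorphism, whereas this map is multiplication by 2. The value $\mathbb Z_2$ agrees with the relation $p_1(M^{16})=2p_1(V^9)$, which is obtained from the same weights in Section 5 of [8].

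## 6. References

[1] I. Agricola, Th. Friedrich, Geometric structures of vectorial type, J. Geom. Phys. 56 (2006), 2403–2414; arXiv:math/0509147.

[2] D.V. Alekseevski, Riemannian spaces with exceptional holonomy groups, Funkts. Anal. Prilozh. 2 (1968), 1–10.

[3] G. Arizmendi, C. Hadfield, Twistor spaces of Riemannian manifolds with even Clifford structures, Ann. Glob. Anal. Geom. 51 (2017), 11–20; arXiv:1602.04159.

[4] L. Bérard-Bergery, T. Ochiai, On some generalizations of the construction of twistor spaces, in: Global Riemannian Geometry (ed. by T.J. Willmore and N. Hitchin), 1984, 52–59.

[5] A. Borel, F. Hirzebruch, Characteristic classes and homogeneous spaces I, Amer. J. Math. 80 (1958), 458–538.

[6] R. Bott, The stable homotopy of the classical groups, Ann. of Math. 70 (1959), 313–337.

[7] R.B. Brown, A. Gray, Riemannian manifolds with holonomy group Spin(9), in: Differential Geometry in honor of K. Yano, Kinokuniya, Tokyo 1972, 41–59.

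[8] Th. Friedrich, Weak Spin(9)-structures on 16-dimensional Riemannian manifolds, Asian J. Math. 5 (2001), 129–160; arXiv:math/9912112.

[9] Th. Friedrich, Spin(9)-structures and connections with totally skew-symmetric torsion, J. Geom. Phys. 47 (2003), 197–206; arXiv:math/0201263.

[10] A. Gray, Weak holonomy groups, Math. Z. 123 (1971), 290–300.

[11] M. Kervaire, Some nonstable homotopy groups of Lie groups, Illinois J. Math. 4 (1960), 161–169.

[12] S. Kobayashi, K. Nomizu, Foundations of Differential Geometry, vol. I, Interscience, New York 1963.

[13] M. Mimura, The homotopy groups of Lie groups of low rank, J. Math. Kyoto Univ. 6 (1967), 131–176.

[14] A. Moroianu, U. Semmelmann, Clifford structures on Riemannian manifolds, Adv. Math. 228 (2011), 940–967.

[15] N.R. O'Brian, J.H. Rawnsley, Twistor spaces, Ann. Glob. Anal. Geom. 3 (1985), 29–58.

[16] L. Ornea, M. Parton, P. Piccinni, V. Vuletescu, Spin(9) geometry of the octonionic Hopf fibration, Transform. Groups 18 (2013), 845–864; arXiv:1208.0899.
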